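# A direct proof of the Facchini–Finocchiaro–Janelidze spectrality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Facchini, Finocchiaro and Janelidze gave sufficient conditions for the prime spectrum of a multiplicative lattice to be a spectral space. Their proof compares the prime radical with three other radical operators, one defined by transfinite recursion. We prove the theorem at full strength in less than a page, using only the definitions and Zorn's lemma. We also answer their question whether the "weak Kaplansky condition" can be omitted. It cannot, but the same proof works under a weaker hypothesis.

## 1. The theorem

A *multiplicative lattice* is a complete lattice $L$, with top element $1$, equipped with a binary operation satisfying $xy\le x\wedge y$. The operation need not be associative or commutative, and need not have an identity.

An element $c$ is *compact* if $c\le\bigvee S$ implies $c\le\bigvee F$ for some finite $F\subseteq S$. The lattice is *algebraic* if every element is a join of compact elements. The multiplication is *distributive* if
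$$x(y\vee z)=xy\vee xz\qquad\text{and}\qquad (x\vee y)z=xz\vee yz .$$
A distributive multiplication is monotone in each variable: if $y\le z$, then $xz=x(y\vee z)\ge xy$, and likewise on the other side.

An element $p\ne1$ is *prime* if $xy\le p$ implies $x\le p$ or $y\le p$. The converse implication always holds, since $xy\le x\wedge y$. Let $X=\operatorname{Spec}L$ be the set of primes, and put
$$V(x)=\{p\in X: x\le p\},\qquad D(x)=X\setminus V(x).$$
By the definitions,
$$D(1)=X,\qquad D(xy)=D(x)\cap D(y),\qquad D\Big(\bigvee S\Big)=\bigcup_{s\in S}D(s).\tag{1}$$
So the sets $D(x)$ are the open sets of a topology on $X$, the *Zariski topology*. The *radical* of $x$ is $\sqrt x=\bigwedge V(x)$. Since $V(\sqrt x)=V(x)$, the equation $\sqrt x=\sqrt y$ just means $D(x)=D(y)$.

A space is *sober* if every nonempty irreducible closed set is the closure of a unique point. It is *spectral* if it is compact and sober and its compact open sets form a basis closed under finite intersections. Compact spaces are not assumed Hausdorff.

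**Theorem 1** ([FFJ, Theorem 7.7]). *Let $L$ be a multiplicative lattice such that:*

- **(a)** *$1$ is compact, $L$ is algebraic, and the multiplication is distributive;*
- **(b)** *if $c$ is compact, then so is $cc$ (the weak Kaplansky condition);*
- **(c)** *for all compact $a,b$ there is a compact $c$ with $\sqrt c=\sqrt{ab}$.*

*Then $\operatorname{Spec}L$ is spectral.*

## 2. Previous proofs and what is new

**The original proof.** The only proof of Theorem 1 in full generality that I know in the literature is that of [FFJ]. It has four stages:

1. It introduces three operators $\mathrm{solv}$, $\mathrm{loc.solv}$ and $\mathrm{Solv}$, the last by transfinite recursion.
2. It proves that all three equal the radical.
3. It shows that the recursion stops at $\omega$, and that the radical therefore preserves directed joins.
4. It transfers compactness from $L$ to the lattice of radical elements, and from there to $X$.

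Altogether it uses eighteen numbered statements: 2.5, 2.6, 3.5(a), 4.2–4.4, 6.10, 6.11, 6.13, 6.14, 6.16, 6.17 and 7.1–7.6.

**Related results.** Buan, Krause and Solberg [BKS, Proposition 2.5] had earlier given a short proof of a special case, by separating primes from multiplicatively closed sets of compact elements. They assume that the multiplication is associative with identity $1$, and that every product of two compact elements is compact. Georgescu [G], extending work of Belluce [B] on rings, treats congruence lattices in semidegenerate congruence-modular varieties. He constructs a distributive lattice and compares $X$ with its Stone spectrum.

Facchini and Finocchiaro [FF, Theorem 6.3] describe saturated $m$-systems in $L$ by compact subsets of $X$. Their result can be used to assemble a second proof of Theorem 1. That route passes through the reduction of primality to compact elements, Ako subsets, a Prime Ideal Principle, and saturation of $m$-systems.

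**What is new.** Section 3 proves the whole of Theorem 1 directly from (1). The observation is that, to extract a finite subcover of $D(c)$, it is enough to look at the single chain
$$c\ \ge\ cc\ \ge\ (cc)(cc)\ \ge\ \cdots .$$
All its terms are compact and define the same open set. The chain need not be multiplicatively closed, and the product of two different terms need not be compact. Neither matters, because two terms of a chain can both be replaced by the smaller one.

All four stages of the original proof then become unnecessary, as does the machinery of [FF]. The proof is no longer than the one in [BKS] for their special case. Section 4, which is not needed for the proof, answers the question in [FFJ, 12.7(d)].

**Credit.** The ingredients are classical. The "maximal implies prime" argument is Krull's [K]. Its use with a descending sequence goes back to Levitzki [L], and it appears in [FFJ, Theorem 6.17] as one step in the comparison of radicals. Applying it straight to an open cover follows the pattern of [BKS, Lemmas 1.4 and 2.2]. The sobriety argument is the standard one, as in [BKS, Lemma 2.4]. None of these results is assumed below.

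## 3. Proof of Theorem 1

**Step 1. If $c$ is compact, then $D(c)$ is compact.**

Put $c_0=c$ and $c_{n+1}=c_nc_n$. By (b) and (1), for every $n$,
$$c_n\text{ is compact},\qquad c_{n+1}\le c_nc_n\le c_n,\qquad D(c_n)=D(c).\tag{2}$$
Let $D(c)\subseteq\bigcup_{s\in S}D(s)$. It suffices to show that $c_n\le\bigvee S$ for some $n$. For then $c_n\le\bigvee F$ with $F\subseteq S$ finite, and so $D(c)=D(c_n)\subseteq\bigcup_{s\in F}D(s)$.

Suppose there is no such $n$. Then the set
$$\Big\{z\in L:\ z\ge\bigvee S,\ \text{ and } c_n\not\le z\text{ for all }n\Big\}$$
contains $\bigvee S$. It is closed under joins of nonempty chains, because each $c_n$ is compact. By Zorn's lemma it has a maximal element $p$, and $p\neq1$ because $c\not\le p$.

Let $x\not\le p$ and $y\not\le p$. By maximality, each of $p\vee x$ and $p\vee y$ lies above some term of the sequence. The sequence decreases, so both lie above the same term $c_n$. By distributivity,
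$$c_{n+1}\le c_nc_n\le(p\vee x)(p\vee y)=pp\vee py\vee xp\vee xy\le p\vee xy .$$
Since $c_{n+1}\not\le p$, it follows that $xy\not\le p$. Thus $p$ is prime. It lies in $D(c)$ but in no $D(s)$ with $s\in S$, a contradiction.

**Step 2. $X$ is compact, and its compact open sets form a basis closed under finite intersections.**

The sets $D(c)$ with $c$ compact form a basis, by (1) and algebraicity. They are compact by Step 1, they include $X=D(1)$, and they are closed under binary intersections by (c) and (1). The compact open sets are therefore exactly their finite unions, and these are closed under binary intersections too.

**Step 3. $X$ is sober.**

Let $Z$ be a nonempty irreducible closed set, and put $p=\bigwedge Z$. Then $p\ne1$, and for every $x\in L$,
$$x\le p\iff Z\subseteq V(x).\tag{3}$$
If $xy\le p$, then $Z\subseteq V(xy)=V(x)\cup V(y)$. By irreducibility and (3), $x\le p$ or $y\le p$. So $p\in X$.

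Now (3) says that a closed set contains $p$ if and only if it contains $Z$. Hence $Z=\overline{\{p\}}$. No other point has this closure, since the closure of any point $q$ is $V(q)$, whose least element is $q$. ∎

## 4. The hypotheses used in Step 1

The authors of [FFJ] ask, in 12.7(d), whether Theorem 1 remains true without (b). It does not.

**Example 2 (condition (b) cannot be omitted).** Let $L$ be the chain of all intervals $[0,t)$ and $[0,t]$, for $0\le t\le1$, ordered by inclusion. Here $[0,0)=\varnothing$, and joins are unions. Define $xy$ to be the interior of $x\cap y$ in the usual topology of $[0,1]$.

This multiplication is monotone, and hence distributive because $L$ is a chain. The compact elements are $\varnothing$ and the intervals $[0,t]$, so (a) holds. Condition (c) holds because $D(ab)=D(a)\cap D(b)=D(\min(a,b))$.

For $t<1$, the element $[0,t)$ is not prime, since it is the square of $[0,t]$. The other elements below the top are $p_t=[0,t]$ for $t<1$, and $p_1=[0,1)$. Each is prime: if $x$ and $y$ strictly contain $p_t$, then so does the interior of $x\cap y$.

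Identify $p_t$ with $t$. Then $X=[0,1]$, and its open sets are $X$ and the intervals $[0,t)$. For $t>0$, the cover $[0,t)=\bigcup_{s<t}[0,s)$ has no finite subcover. So the only compact open sets are $\varnothing$ and $X$. They do not form a basis, and $X$ is not spectral. ∎

However, (b) can be dropped if the element $c$ in (c) is required to lie below $ab$. Conditions of this kind go back to the quasi-commutativity of Belluce [B] and Georgescu [G]. The proof in Section 3 handles this variant with no further work.

**Proposition 3.** *For a multiplicative lattice satisfying* (a), *the following are equivalent.*

- **(i)** *For all compact $a,b$ there is a compact $c\le ab$ with $\sqrt c=\sqrt{ab}$.*
- **(ii)** *$X$ is spectral, and $D(c)$ is compact for every compact $c$.*

*Proof.* Assume (i). Then (c) holds. Section 3 used (b) only to construct a sequence satisfying (2). Such a sequence still exists: put $c_0=c$, and choose $c_{n+1}$ by applying (i) to $a=b=c_n$. So Steps 1–3 give (ii).

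Assume (ii), and let $a,b$ be compact. Then $D(ab)=D(a)\cap D(b)$ is compact. It is the union of the sets $D(d)$ with $d\le ab$ compact, so finitely many of these cover it. The join $c$ of the corresponding elements $d$ is compact, lies below $ab$, and satisfies $D(c)=D(ab)$. ∎

Section 3 shows that (a)–(c) imply (ii). So every lattice covered by Theorem 1 also satisfies (i).

Finally, Step 1 uses distributivity in just one line. That use cannot be avoided either, even for a monotone, associative and commutative multiplication with an identity.

**Example 4 (distributivity cannot be weakened to monotonicity).** Let $L$ consist of a chain $e_0<e_1<\dots<e_\infty$, three pairwise incomparable elements $u,v,w$ above $e_\infty$, and a top element $1$. Put $xy=x\wedge y$. Every element except $e_\infty=\bigvee_{n<\infty}e_n$ is compact, so $1$ is compact and $L$ is algebraic. Condition (b) holds because $cc=c$.

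Each $e_n$ with $n<\infty$ is prime. None of $e_\infty,u,v,w$ is prime, because any two of $u,v,w$ have product $e_\infty$. The open sets are thus $X=D(1)$ and the sets $D(e_n)=\{e_i:i<n\}$ with $n<\infty$. Each has the form $D(c)$ with $c$ compact, so (c) holds. But the finite sets $D(e_n)$ cover the infinite space $X$, so $X$ is not compact. ∎

## References

Statement numbers refer to the arXiv versions.

[B] L. P. Belluce, *Spectral spaces and non-commutative rings*, Comm. Algebra 19 (1991), 1855–1865.

[BKS] A. B. Buan, H. Krause and Ø. Solberg, *Support varieties: an ideal approach*, Homology Homotopy Appl. 9 (2007), 45–74. arXiv:math/0508379.

[FF] A. Facchini and C. A. Finocchiaro, *Multiplicative lattices: maximal implies prime and related questions*, arXiv:2207.04233.

[FFJ] A. Facchini, C. A. Finocchiaro and G. Janelidze, *Abstractly constructed prime spectra*, Algebra Universalis 83 (2022), Paper No. 8. arXiv:2104.09840.

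[G] G. Georgescu, *Reticulation of quasi-commutative algebras*, arXiv:2207.06962.

[K] W. Krull, *Idealtheorie in Ringen ohne Endlichkeitsbedingung*, Math. Ann. 101 (1929), 729–744.

[L] J. Levitzki, *Prime ideals and the lower radical*, Amer. J. Math. 73 (1951), 25–29.
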